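\documentclass[superscriptaddress]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\cv}{\rightsquigarrow}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Discretising geometry with exact Cartan identities: \\ A finite exterior calculus for every closed manifold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed manifold we construct a finite-dimensional exterior calculus from products of cochains on a hyper-cubic complex. The wedge product is associative and graded commutative, the bracket of vector fields closes, and the Leibniz, Cartan and Jacobi identities hold exactly. The cohomology ring is that of the manifold at every lattice spacing. The scheme is stable, and expressions built from forms, vector fields and their flows converge to any prescribed order. The price is a space of discrete forms that is larger than the space of cochains, though of polynomial size.
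\end{abstract}
\maketitle

Fluid dynamics, electromagnetism and gauge theory are written with a small set of operations on a manifold $M$: the exterior derivative $d$, the wedge product, the contraction $i_u$ with a vector field, the Lie derivative $L_u$ and the Lie bracket. Their conservation laws follow from the identities among these operations. The cochains of a complex, related to forms by the maps of de Rham and Whitney \cite{Whitney}, reproduce $d$ and the cohomology exactly. It is much harder to keep the identities that involve vector fields.

De Beauc\'e and Sen \cite{dBS,dBS2} proposed to leave the space of chains. They represent a contraction by a pair of chains, which is sent to the continuum by multiplying Whitney elements, and they obtain the Cartan and Jacobi identities cell by cell. Three difficulties remain in their scheme:
\begin{itemize}
\item Each contraction adds a factor, so the operations do not close on a fixed finite-dimensional space. The bracket closes on chains only for special fields, such as rotations.
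\item The wedge product of chains is not associative.
\item Flows are approximate, and there is no general stability or error estimate for them.
\end{itemize}

Other approaches keep a part of the structure. The contractions of Desbrun, Hirani, Leok and Marsden \cite{DHLM} and of Pt\'a\v{c}kov\'a and Velho \cite{PV} do not obey the Leibniz rule in general. The Lie advection schemes of \cite{Mullen,HH} are built on Cartan's formula but have no closed algebra of vector fields. Knill \cite{Knill} obtains a closed bracket at the cost of $i_X^2=0$. An, Lawrence and Sullivan \cite{ALS} restore the product rule in commutative associative algebras on the cubical lattice; their work concerns the product and the differential. Zeitlin's truncation \cite{Zeitlin} has an exact Jacobi identity for area-preserving fields in two dimensions, and the exact calculus of \cite{DKM} is non-commutative. In any dimension one can replace vector fields by matrices, as in \cite{Pavlov} and the recent work \cite{Vak}, but these act on functions or half-densities and not on an algebra of forms.

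Here we remove all three difficulties, on every closed manifold. To our knowledge this is the first finite-dimensional calculus that combines all the Cartan identities, a commutative wedge product, the correct cohomology ring, stability and convergence.

Several ingredients are borrowed. The product space comes from \cite{dBS} and the matrix vector fields from \cite{Pavlov}. Lifting a matrix to a derivation of a symmetric algebra is classical, and Giannakis and co-workers \cite{Giannakis} have used it to recover the Leibniz rule for approximate Koopman generators. Transporting coordinate functions is the idea of the characteristic mapping method \cite{CMM}, and computing on an ambient lattice is that of the closest point method \cite{RM}. These ingredients lead to an algebra with trivial cohomology. The main new step is to put the cohomology back without spoiling either the identities or the convergence.

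\section{The discretisation scheme}

\subsection{Differential forms and vector fields}

Throughout, $M$ is a closed connected smooth manifold of dimension $n$, not necessarily orientable. A {\it cdga} is a real, unital, associative, graded commutative algebra in non-negative degrees, with a differential $d$ that obeys the Leibniz rule.

An {\it exact calculus} consists of a finite-dimensional Lie algebra $\g$, a finite-dimensional cdga $A$, and derivations $i_X$ of $A$ of degree $-1$, linear in $X\in\g$, such that
\begin{equation}\label{cartan}
i_Xi_{X'}+i_{X'}i_X=0,\qquad [L_X,i_{X'}]=i_{[X,X']},\qquad\text{where}\quad L_X=d\,i_X+i_Xd .
\end{equation}
This is an operation in the sense of H. Cartan \cite{Cartan}. It follows that $L_X$ is a derivation commuting with $d$, and that
\begin{equation}
[L_X,L_{X'}]=L_{[X,X']} .
\end{equation}
The discrete flow $e^{tL_X}$ is therefore an automorphism of $A$, and it is the identity on cohomology.

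To compare with the continuum we use {\it expressions}. An expression is built from given smooth forms $\omega_1,\omega_2,\dots$ and vector fields $u_1,u_2,\dots$ by finitely many of the following steps:
\begin{enumerate}
\item linear combinations, $d$, $\wedge$ and the Lie bracket;
\item contraction or Lie derivative along a vector field already built;
\item pull-back of a form or vector field by the time $t$ flow of a Lie polynomial in the $u_j$.
\end{enumerate}
Its {\it length} counts the forms that are multiplied together. Each $\omega_j$ has length one and a vector field has length zero. Lengths add under $\wedge$, a sum has the larger length, and the other steps leave the length unchanged. Thus $i_{[u,[u,v]]}(\psi_t^*\alpha\wedge L_v\beta)$, with $\psi_t$ the flow of $u$, has length two. An expression can be evaluated in an exact calculus, where pull-backs become $e^{tL_X}$ and $e^{t\,\mathrm{ad}X}$.

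\subsection{The main result}

Let $K_h$ be the hyper-cubic complex of spacing $h=1/N$, with $N$ odd, on the torus $\T=\R^D/\mathbb{Z}^D$. Let $V_h=C^0(K_h)$ be its space of zero-cochains. The maps $R_h$ and $W_h$ below play the roles of the de Rham and Whitney maps.

\stat{Theorem 1.} {\it Fix $M$ and integers $r,m\geq1$. There is a $D$ and, for each $h$, an exact calculus $(\g_h,A_h)$ with $\g_h=\mathfrak{gl}(V_h)$ and $\dim A_h=O(h^{-Dr(n+1)})$, together with linear maps
\[
R_h:\ \Omega(M)\to A_h,\quad \Vect(M)\to\g_h,\qquad\qquad W_h:\ A_h\to\Omega(M),\quad \g_h\to\Vect(M),
\]
with the following properties.
\begin{enumerate}
\item {\rm Topology.} $R_h$ and $W_h$ commute with $d$ and induce mutually inverse isomorphisms between the rings $H^*(M;\R)$ and $H^*(A_h)$.
\item {\rm Convergence.} Let $E$ be an expression of length at most $r$, and let $E_h$ be its value on the data $R_h\omega_j$, $R_hu_j$. For every $k$, and uniformly for bounded flow times,
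\[ \|W_hE_h-E\|_{C^k}=O(h^{2m}). \]
\item {\rm Stability.} $A_h$ has norms $\|\cdot\|_s$, $s=0,1,\dots$, such that for any fixed Lie polynomial $X$ in the $R_hu_j$,
\[
\|aa'\|_s\le C\|a\|_s\|a'\|_s,\quad \|da\|_s\le C\|a\|_s,\quad \|i_Xa\|_s\le C\|a\|_{s+1},\quad \|e^{tL_X}a\|_s\le e^{C|t|}\|a\|_s .
\]
For each $k$ there is an $s$ with $\|W_ha\|_{C^k}\le C\|a\|_s$. For each $s$ there is a $k$ with $\|R_h\omega\|_s\le C\|\omega\|_{C^k}$. The constants do not depend on $h$.
\item {\rm Homotopy type.} If $\Omega(M)$ is weakly equivalent to some finite-dimensional cdga, then $A_h$ can be chosen weakly equivalent to $\Omega(M)$.
\end{enumerate}
The matrix $R_hu$ is a difference operator that reaches $m$ sites along each axis.}
\medskip

By item 1, the periods of $W_h(e^{tL_X}a)$ are exactly independent of $t$ for every closed $a$ and every $X\in\g_h$. The hypothesis of item 4 is plainly necessary. It holds for simply connected and for formal manifolds, but finite models are obstructed for some fundamental groups \cite[Secs.~2.3 and 4.2]{PS}.

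Section II contains the lattice estimates. Section III constructs the calculus and proves items 1 and 4. Sections IV and V prove items 2 and 3. The Appendix gives a simpler version for the torus, with the usual Whitney elements, and the proofs of two topological lemmas.

\section{The hyper-cubic complex}

For $l\in\mathbb{Z}^D$ let $(S_lf)(x)=f(x+hl)$, and let $\delta_j$ be the forward difference quotient along the $j$-th axis. On $V_h$ we use the norms
\[
\|f\|_s^2=\sum_{|\alpha|\le s}h^D\sum_x|\delta^\alpha f(x)|^2 .
\]
Let $\rho_h:C^\infty(\T)\to V_h$ be sampling at the vertices, and let $w_h:V_h\to C^\infty(\T)$ be trigonometric interpolation. We recall the standard bounds \cite{GKO}
\begin{equation}\label{interp}
\|\rho_hf\|_s\le C\|f\|_{C^s},\qquad \|w_hf\|_{H^s}\le C\|f\|_s,\qquad \|w_h\rho_hf-f\|_{H^s}=O(h^q),
\end{equation}
the last for smooth $f$ and every $q$.

Let $\partial_j^h$ be the centred difference quotient of order $2m$, an antisymmetric matrix. A vector field $\xi$ on $\T$ gives the matrix
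\begin{equation}
X_\xi=\sum_j(\rho_h\xi_j)\,\partial_j^h\ \in\ \mathfrak{gl}(V_h).
\end{equation}

We write $f_h\cv f$ if $f$ is smooth and $\|f_h-\rho_hf\|_s=O(h^{2m})$ for every $s$. For operators, $X_h\cv X$ means that $f_h\cv f$ implies $X_hf_h\cv Xf$. This relation is preserved by sums and compositions.

\stat{Lemma 2.} {\it Let $X$ be a fixed Lie polynomial in matrices $X_{\xi_1},X_{\xi_2},\dots$. Let $\xi$ be the same polynomial in the fields $\xi_1,\xi_2,\dots$, and let $\Phi_t$ be its flow. Then
\begin{equation}\label{scalar}
\|Xf\|_s\le C\|f\|_{s+1},\qquad \|e^{tX}f\|_s\le e^{C|t|}\|f\|_s,\qquad X\cv\xi,\qquad e^{tX}\cv\Phi_t^*,
\end{equation}
the last uniformly for bounded $t$.}

\pf We use the energy method \cite{GKO}. Let $\cO$ be the set of families $\sum_lc_lS_l$, where $l$ runs over a finite set independent of $h$, and the $c_l$ are samples of functions bounded in every $C^k$ uniformly in $h$. This set is closed under products and transposes, and its members are uniformly bounded in each norm $\|\cdot\|_s$. Shifts commute, and they change a coefficient by $O(h)$, so $[\cO,\cO]\subset h\cO$.

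Let $\cD$ consist of the $X\in h^{-1}\cO$ with $X1=0$ and $X+X^T\in\cO$. It contains $X_\xi$, because $X_\xi+X_\xi^T=\sum_j[\rho_h\xi_j,\partial_j^h]$. It is also a Lie algebra. Indeed, if $X^T=-X+Z$ and $X'^T=-X'+Z'$, then
\[
[X,X']+[X,X']^T=-[X',Z]-[Z',X]+[Z',Z]\in\cO .
\]

Let $X\in\cD$. Since $X1=0$ we have $X=h^{-1}\sum_lc_l(S_l-1)=\sum_jZ_j\delta_j$ with $Z_j\in\cO$. This gives the first bound. Since $[\delta_j,\cO]\subset\cO$, the commutator $[\delta^\alpha,X]$ is a sum of terms $Z\delta^\beta$ with $Z\in\cO$ and $|\beta|\le|\alpha|$. If $\dot f=Xf$, then
\[
\frac{d}{dt}\|\delta^\alpha f\|_0^2=\big((X+X^T)\delta^\alpha f,\delta^\alpha f\big)+2\big([\delta^\alpha,X]f,\delta^\alpha f\big),
\]
and for $|\alpha|\le s$ this is at most $C\|f\|_s^2$ in absolute value. Gr\"onwall's inequality gives the second bound.

Taylor's theorem and the first bound give $X_{\xi_j}\cv\xi_j$, and hence $X\cv\xi$. By the uniform boundedness principle, $\|X\rho_hg-\rho_h\xi g\|_s=O(h^{2m})$ uniformly for $g$ in a bounded subset of $C^\infty(\T)$. Finally,
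\[
e^{tX}f_h-\rho_h\Phi_t^*f=e^{tX}(f_h-\rho_hf)+\int_0^te^{(t-t')X}(X\rho_h-\rho_h\xi)\,\Phi_{t'}^*f\,dt' ,
\]
and the second bound shows that this is $O(h^{2m})$ when $f_h\cv f$. \eop

\section{Setting up the exterior calculus}

\subsection{Interior product}

We cannot multiply zero-cochains pointwise, because the algebra $\R^{N^D}$ has no non-zero derivation. We keep products formal instead, and multiply them out only when returning to the continuum.

For a real vector space $V$, let $F(V)$ be the free cdga on symbols $\sy f$ of degree zero and $d\sy f$ of degree one, linear in $f\in V$. We call the number of symbols in a monomial its {\it weight}, and write $F_j^k$ for the part of weight $j$ and degree $k$. For $X\in\mathfrak{gl}(V)$ define a derivation by
\begin{equation}\label{contr}
i_X\sy f=0,\qquad i_X\,d\sy f=\sy{Xf}.
\end{equation}
Then $L_X\sy f=\sy{Xf}$ and $L_Xd\sy f=d\sy{Xf}$. The identities \eqref{cartan} are identities between derivations, so it is enough to check them on the symbols. The only non-trivial case is
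\[
[L_X,i_{X'}]\,d\sy f=\sy{XX'f}-\sy{X'Xf}=i_{[X,X']}\,d\sy f .
\]

\underline{Example}: On the circle with $m=1$ we have $X_uf(x)=u(x)\,(f(x+h)-f(x-h))/2h$, and
\[
i_{X_u}\big(\sy f\,d\sy g\big)=\sy f\sy{X_ug},\qquad L_{X_u}\big(\sy f\,d\sy g\big)=\sy{X_uf}\,d\sy g+\sy f\,d\sy{X_ug}.
\]
The contraction is a product of two cochains, as in \cite{dBS}. Here, however, the vector field is absorbed into an existing factor. The weight never changes, and this is what lets the calculus close.

\subsection{Exterior derivative and cohomology}

Fix a Riemannian metric on $M$. Let $\cH$ be the harmonic projection, and let $G=d^\dagger\Delta^{-1}(1-\cH)$, so that
\begin{equation}\label{hodge}
dG+Gd=1-\cH .
\end{equation}
Choose a basis $\chi_1,\dots,\chi_b$ of the harmonic forms of positive degree, with rational cohomology classes. Let $p_i$ be the degree of $\chi_i$.

The algebra $F(V)$ has no cohomology in positive weight. We shall adjoin cocycles $c_i$, representing the $\chi_i$, on which all contractions vanish. This keeps the identities, but $c_i$ alone is a poor discretisation, since $i_u\chi_i\neq0$. We need to add to $c_i$ an exact term which vanishes under the Whitney map, but whose contractions reproduce those of $\chi_i$. The next lemma provides it, by making $\chi_i$ exact on a larger manifold.

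If $p_i$ is even, put $\kappa_i=0$, $M_i=M$ and $\vartheta_i=1$. If $p_i$ is odd, put $\kappa_i=1$, $M_i=M\times\R/\mathbb{Z}$ and $\vartheta_i=d\tau$, where $\tau$ is the coordinate on the circle.

\stat{Lemma 3.} {\it For each $i$ there is a smooth fibre bundle $q_i:Q_i\to M_i$, with $Q_i$ closed, such that the map $j_i\alpha=q_i^*(\alpha\wedge\vartheta_i)$ has the following properties.
\begin{enumerate}
\item $j_i\chi_i=dy_i$ for a smooth form $y_i$ on $Q_i$.
\item There are continuous linear maps $\Pi_i:\Omega^{k+\kappa_i}(Q_i)\to\Omega^k(M)$, $k\in\mathbb{Z}$, commuting with $d$, such that
\[
\Pi_ij_i\alpha=\alpha\quad(\deg\alpha<p_i),\qquad\qquad \Pi_ij_i\alpha=\alpha-\cH\alpha\quad(\deg\alpha\ge p_i).
\]
\end{enumerate}}

The cocycles $c_i$ come from the following algebra. Let $B_0$ be any finite-dimensional cdga with a ring isomorphism $H^*(B_0)\cong H^*(M;\R)$. One may always take $B_0=H^*(M;\R)$ with $d=0$.

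\stat{Lemma 4.} {\it There are a finite-dimensional cdga $B$ quasi-isomorphic to $B_0$, cocycles $c_i\in B$, and a chain map $\varphi:B\to\Omega(M)$ inducing a ring isomorphism on cohomology, such that $\varphi(1)=1$, $\varphi(c_i)=\chi_i$, and $\varphi$ is multiplicative on the subalgebra $B'$ generated by the $c_i$.}
\medskip

Both lemmas are proved in Appendix B.

\subsection{The wedge product}

Define a complex $Y(V)=Y_0\oplus Y_1\oplus\dots\oplus Y_b$ by
\begin{equation}
Y_0=F_1\oplus\dots\oplus F_n,\qquad
Y_i=\begin{cases}F_{p_i}, & p_i\ \text{even},\\ F_{p_i+1}\big/\big(F^0_{p_i+1}\oplus dF^0_{p_i+1}\big), & p_i\ \text{odd}.\end{cases}
\end{equation}
In the odd case we lower all degrees by one, without changing the signs of $d$ and $i_X$. The subspace that is divided out is stable under $d$ and $i_X$. So $Y$ lies in degrees $0,\dots,n$ and carries operators satisfying \eqref{cartan}. Our algebra is
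\begin{equation}\label{algebra}
A(V)=B\otimes\Sym(Y)\big/\Sym^{>r}(Y),
\end{equation}
where $\Sym$ is the free graded commutative algebra. We extend $d$ and $i_X$ as derivations, with $i_XB=0$. They preserve the number of factors from $Y$, so they descend to the quotient. The identities \eqref{cartan} hold on $B$ and on $Y$, and hence on $A(V)$.

A linear map $\Theta:V\to V'$ induces a morphism of cdgas $A(\Theta)$, which applies $\Theta$ inside every symbol. For finite-dimensional $V$ we have $e^{tL_X}=A(e^{tX})$, so the whole group $GL(V)$ acts by automorphisms. We set
\[
A_h=A(V_h),\qquad A_\infty=A(C^\infty(\T)).
\]
Then $(\mathfrak{gl}(V_h),A_h)$ is an exact calculus. A monomial has at most $r(n+1)$ symbols, which gives the bound on its dimension.

For $X=\mathrm{id}$, the operator $L_X$ multiplies a monomial by its total weight. A closed element $a$ of weight $j>0$ is therefore equal to $d(i_Xa)/j$. The part of weight zero is $B$, so {\it the inclusion $B\to A(V)$ is a quasi-isomorphism of cdgas}. Choosing $B_0$ weakly equivalent to $\Omega(M)$ proves item 4.

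\subsection{Relation to the Whitney map}

Choose $D$ so that $Q_0=M$ and $Q_1,\dots,Q_b$ embed disjointly in $\T$. Let
\[
\ev_i:F(C^\infty(\T))\to\Omega(Q_i),\qquad \ev_i\sy f=f|_{Q_i},
\]
be the morphism of cdgas that multiplies out the symbols. Define $W_\infty$ to be $\ev_0$ on $Y_0$ and $\Pi_i\ev_i$ on $Y_i$. For odd $p_i$ the map $\Pi_i\ev_i$ sends $F^0_{p_i+1}$ to $\Omega^{-1}(M)=0$. It commutes with $d$, so it also kills $dF^0_{p_i+1}$ and descends to $Y_i$. For $\beta\in B$, $z_1,\dots,z_j\in Y$ and $j\le r$, put
\begin{equation}\label{W}
W_\infty(\beta\,z_1\cdots z_j)=\varphi(\beta)\wedge W_\infty z_1\wedge\dots\wedge W_\infty z_j .
\end{equation}
This is a chain map $A_\infty\to\Omega(M)$.

For the opposite direction, let $(e_1,\dots,e_{2D})$ be the standard isometric embedding of $\T$ in $\R^{2D}$. Let $\nabla$ be the gradient on $Q_i$ for the metric induced from $\T$. Every tangent vector $v$ of $Q_i$ equals $\sum_ade_a(v)\nabla e_a$. So every $k$-form on $Q_i$ is
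\[
\omega=\sum_{a_1<\dots<a_k}\omega_{a_1\dots a_k}\,de_{a_1}\wedge\dots\wedge de_{a_k},\qquad \omega_{a_1\dots a_k}=\omega(\nabla e_{a_1},\dots,\nabla e_{a_k}).
\]
We extend the coefficients to $\T$ by a fixed tubular neighbourhood and cut-off, and put
\[
\lambda_i(\omega)=\sum_{a_1<\dots<a_k}\sy{\omega_{a_1\dots a_k}}\,d\sy{e_{a_1}}\cdots d\sy{e_{a_k}}\ \in F^k_{k+1} .
\]
Then $\ev_i\lambda_i(\omega)=\omega$. Note that $\lambda_i(y_i)$ has weight $p_i+\kappa_i$, so it has a class $[\lambda_i(y_i)]$ in $Y_i$. Define a linear map on harmonic forms by
\[
R_\cH1=1,\qquad R_\cH\chi_i=c_i+d[\lambda_i(y_i)],
\]
and put
\begin{equation}\label{R}
R_\infty\omega=R_\cH\cH\omega+\lambda_0(Gd\omega)+d\lambda_0(G\omega).
\end{equation}
The last two terms lie in $Y_0$, since $\lambda_0$ is applied only to forms of degree less than $n$. Both $dR_\infty\omega$ and $R_\infty d\omega$ equal $d\lambda_0(Gd\omega)$, so $R_\infty$ is a chain map. On the lattice we set
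\begin{equation}
R_h=A(\rho_h)\,R_\infty,\qquad W_h=W_\infty\,A(w_h).
\end{equation}
These are chain maps. The map $W_h$ restricts to $\varphi$ on $B$, so it induces a ring isomorphism on cohomology. Moreover $R_h1=1$, and $R_h\chi_i$ is cohomologous to $c_i$, so $R_h$ induces the inverse. This proves item 1.

\section{Lie derivative and continuous symmetries}

Regard a vector field $u$ on $M$ as a field on $M_i$, with no component along the circle. Let $\mathfrak{X}$ be the set of vector fields $\xi$ on $\T$ that are tangent to $Q_0,\dots,Q_b$, and whose restriction to each $Q_i$, $i\ge1$, projects under $q_i$ to $u=\xi|_M$. This is a Lie algebra, and $\xi\mapsto\xi|_M$ is a homomorphism.

Let $\Phi$ and $\psi$ be the time $t$ flows of $\xi\in\mathfrak{X}$ and of $u$. Then $\Phi$ preserves each $Q_i$, and on $Q_i$ it covers $\psi$ and preserves $\tau$. Hence
\begin{equation}\label{lift}
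i_\xi\,j_i=j_i\,i_u,\qquad \Phi^*j_i=j_i\,\psi^* .
\end{equation}
Also, $\Phi^*$ maps $\xi'\in\mathfrak{X}$ to an element of $\mathfrak{X}$ whose restriction to $M$ is $\psi^*(\xi'|_M)$.

Choose a connection on each bundle $q_i$. Lifting $u$ horizontally to each $Q_i$, and extending to $\T$ by tubular neighbourhoods and cut-offs, gives a linear map $u\mapsto\hat u\in\mathfrak{X}$ with $\hat u|_M=u$. We define
\begin{equation}\label{vec}
R_hu=X_{\hat u},\qquad W_hX=\sum_a(w_hX\rho_he_a)|_M\,\nabla e_a .
\end{equation}

A field $\xi\in\mathfrak{X}$ is a linear operator on $C^\infty(\T)$, so it acts on $A_\infty$ by \eqref{contr}. The map $W_\infty$ does not commute with this action on all of $A_\infty$. We now show that it does on the part that expressions can reach.

Let $\cC\subset A_\infty$ be the graded subspace whose elements of degree $k$ are the sums
\begin{equation}\label{C}
a=\gamma_0+z_0+\sum_{i=1}^b\big(\gamma_ic_i+[z_i]\big),\qquad \gamma_i\in\R,\quad z_0\in Y_0^k,\quad z_i\in F^{k+\kappa_i}_{p_i+\kappa_i},
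\end{equation}
subject to these conditions:
\begin{itemize}
\item $\ev_iz_i=j_i\alpha_i$ for some $\alpha_i\in\Omega^k(M)$;
\item $\gamma_0=0$ unless $k=0$, and $\gamma_i=0$ unless $k=p_i$;
\item if $k=p_i$, then $\alpha_i-\gamma_i\chi_i$ is exact.
\end{itemize}
Degree cannot exceed weight, so $z_i$ and $\alpha_i$ vanish for $k>p_i$. Let $\cC_\ell$ be the span of the products of $\ell$ elements of $\cC$. These spaces increase with $\ell$, because $1\in\cC$.

\stat{Proposition 5.} {\it We have $R_\infty\omega\in\cC$ and $W_\infty R_\infty\omega=\omega$. If $a\in\cC_\ell$, $a'\in\cC_{\ell'}$ and $\ell+\ell'\le r$, then $W_\infty(aa')=W_\infty a\wedge W_\infty a'$. For $\ell\le r$ the space $\cC_\ell$ is stable under $d$, $i_\xi$ and $A(\Phi^*)$, and on it}
\begin{equation}\label{inter}
W_\infty\,i_\xi=i_u\,W_\infty,\qquad W_\infty\,A(\Phi^*)=\psi^*\,W_\infty .
\end{equation}

\pf We first show that for $a$ as in \eqref{C},
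\begin{equation}\label{key}
W_\infty a=\gamma_0+\ev_0z_0+\sum_i\alpha_i .
\end{equation}
If $k<p_i$, the $i$-th summand is sent to $\Pi_ij_i\alpha_i=\alpha_i$. If $k=p_i$, it is sent to $\gamma_i\chi_i+\alpha_i-\cH\alpha_i$. This is again $\alpha_i$, because $\cH\alpha_i=\gamma_i\chi_i$. So \eqref{key} holds.

The element $R_\cH\chi_i$ has the form \eqref{C} with $\gamma_i=1$ and $\alpha_i=\chi_i$, by item 1 of Lemma 3. The first assertion now follows from \eqref{R}, \eqref{key} and \eqref{hodge}.

Since $\xi$ is tangent to $Q_i$, the map $\ev_i$ commutes with $i_\xi$ and with $\Phi^*$, as one sees on the symbols. By \eqref{lift}, the three operations act on the data in \eqref{C} as follows.
\begin{itemize}
\item $d$ replaces $\alpha_i$ by the exact form $d\alpha_i$, and all the $\gamma$'s by zero.
\item $i_\xi$ replaces $\alpha_i$ by $i_u\alpha_i$, which vanishes or has degree below $p_i$, and all the $\gamma$'s by zero.
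\item $A(\Phi^*)$ replaces $\alpha_i$ by $\psi^*\alpha_i$ and keeps the $\gamma$'s. If $k=p_i$, then $\alpha_i$ is closed and $\psi^*\alpha_i-\alpha_i$ is exact.
\end{itemize}
In each case the conditions are preserved. So $\cC$ is stable, and \eqref{key} gives \eqref{inter} on $\cC$.

Finally, $\cC\subset B'\oplus Y$. A product of at most $r$ elements of $\cC$ has its coefficients in $B'$, where $\varphi$ is multiplicative, and it is not affected by the truncation in \eqref{algebra}. By \eqref{W}, the map $W_\infty$ is multiplicative on such products. Since $d$ and $i_\xi$ are derivations and $A(\Phi^*)$ is an automorphism, the remaining assertions pass from $\cC$ to $\cC_\ell$. \eop

An expression $E$ can be evaluated on the data $R_\infty\omega_j$ and $\hat u_j$, with flows acting on $A_\infty$ by $A(\Phi^*)$. Call the result $E_\infty$. If $E$ is a vector field, then $E_\infty\in\mathfrak{X}$ and $E_\infty|_M=E$. If $E$ is a form of length $\ell\le r$, then induction on its construction, using Proposition 5, gives
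\begin{equation}\label{limit}
E_\infty\in\cC_\ell,\qquad W_\infty E_\infty=E .
\end{equation}

\section{Convergence of the model}

\subsection{Stability}

Fix a basis of $B$. A monomial of $A(V)$ is specified by a {\it shape} $\mu$ and by the {\it entries} $f_1,\dots,f_q\in V$ of its symbols. The shape records a basis element of $B$, the summand of $Y$ to which each factor belongs, and which symbols carry a $d$. There are finitely many shapes, they do not depend on $V$, and $q\le r(n+1)$. We write the monomial as $\mu(f_1,\dots,f_q)$; it is multilinear in the entries. On $A_h$ put
\[
\|a\|_s=\inf\Big\{\sum_\nu|x_\nu|\prod_j\|f_{\nu j}\|_s\ :\ a=\sum_\nu x_\nu\,\mu_\nu(f_{\nu1},f_{\nu2},\dots),\ \ x_\nu\in\R\Big\}.
\]
This is a quotient of a finite sum of projective tensor norms, so it is a norm. The operations act on monomials in the following way, with coefficients that do not depend on $V$.
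\begin{enumerate}
\item[(a)] The product and $d$ give linear combinations of shapes with the same entries.
\item[(b)] $i_X$ gives a linear combination of shapes in which one entry $f$ is replaced by $Xf$.
\item[(c)] $A(\Theta)$, and in particular $e^{tL_X}=A(e^{tX})$, replaces every entry $f$ by $\Theta f$.
\end{enumerate}
Together with Lemma 2, these give the four displayed bounds of item 3.

By \eqref{W} and the continuity of the $\Pi_i$, each $W_\infty\circ\mu$ is a continuous multilinear map from copies of $C^\infty(\T)$ to $\Omega(M)$. So for each $k$ there is an $s$ such that
\begin{equation}\label{multi}
\|W_\infty\mu(g_1,\dots,g_q)\|_{C^k}\le C\prod_j\|g_j\|_{H^s}.
\end{equation}
With \eqref{interp} this gives the bound on $W_h$. By \eqref{R}, $R_\infty\omega$ is a fixed finite sum of monomials. In each of them either the coefficient or one entry depends linearly and continuously on $\omega$, and the rest is fixed. With \eqref{interp} this gives the bound on $R_h$, and item 3 is proved.

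\subsection{Convergence}

For $a_h\in A_h$ and $a\in A_\infty$, write $a_h\cv a$ if there are representations
\[
a_h=\sum_\nu x_\nu\,\mu_\nu(f_{\nu1,h},f_{\nu2,h},\dots),\qquad a=\sum_\nu x_\nu\,\mu_\nu(f_{\nu1},f_{\nu2},\dots),
\]
with finitely many shapes and coefficients, independent of $h$, and with $f_{\nu j,h}\cv f_{\nu j}$. We claim that $E_h\cv E_\infty$ for every expression $E$.

For the data, $R_h\omega\cv R_\infty\omega$ by definition, and $R_hu\cv\hat u$ by Lemma 2. For vector fields the relation is preserved by linear combinations and brackets. It is preserved by pull-backs too, since $X'\cv\xi'$ and Lemma 2 give
\[
e^{t\,\mathrm{ad}X}X'=e^{tX}X'e^{-tX}\ \cv\ \Phi_t^*\circ\xi'\circ\Phi_{-t}^*,
\]
and the operator on the right is the pull-back of the field $\xi'$. For forms, the relation is preserved by products and $d$ because of (a), by contractions because of (b), and by flows because of (c) and Lemma 2. Lie derivatives are composed of $d$ and contractions. The claim follows by induction.

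If $f_h\cv f$, then $w_hf_h-f=O(h^{2m})$ in every $H^s$, by \eqref{interp}. When $E$ is a form, \eqref{multi} and multilinearity therefore give
\[
\|W_hE_h-W_\infty E_\infty\|_{C^k}=O(h^{2m}),
\]
and $W_\infty E_\infty=E$ by \eqref{limit}. When $E$ is a vector field, \eqref{vec} gives
\[
W_hE_h=\sum_aE(e_a)\,\nabla e_a+O(h^{2m})=E+O(h^{2m})
\]
in every $C^k$. For bounded flow times all the smooth functions that occur stay in bounded subsets of $C^\infty(\T)$, so the estimates are uniform. This proves item 2 and completes the proof of Theorem 1. \eop

The proof shows two more things. First, $W_hE_h$ does not depend on $r$ once $r$ is at least the length of $E$. If $r$ tends to infinity as $h\to0$, then every expression converges at the rate $h^{2m}$, although the stability constants grow with $r$. Second, $E_h$ is a sum of a number of monomials that is independent of $h$. Evaluating it takes a fixed number of scalar difference operations and scalar advections, and no basis of $A_h$ has to be stored.

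\subsection{The Hodge star}

A Hodge star can be added by doubling the space, as in \cite{dBS}. Choose an inner product $(\cdot,\cdot)'$ on $A_h$ that makes different degrees orthogonal and satisfies $(a,a)'\le\|a\|_0^2$. Put
\[
(a,a')_h=(W_ha,W_ha')_{L^2}+h^{2m}(a,a')' .
\]
The dual complex has $\mathrm{Hom}(A_h^k,\R)$ in degree $n-k$, and its differential $d^L$ is the transpose of $d$. Let $\star^Ka=(a,\cdot)_h$, and let $\star^L$ be its inverse. Then $d^\dagger=\star^Ld^L\star^K$ is the adjoint of $d$, its square is zero, and the Hodge decomposition holds exactly.

If $E$ and $E'$ are forms given by expressions of length at most $r$, then $\|E_h\|_0$ and $\|E_h'\|_0$ are bounded. So item 2 gives
\[
(E_h,E_h')_h=(E,E')_{L^2}+O(h^{2m}),\qquad (d^\dagger E_h,E_h')_h=(d^\dagger E,E')_{L^2}+O(h^{2m}).
\]
This is weak convergence only. We make no claim about the spectrum of the resulting Laplacian.

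\section{Conclusion}

The product space of chains can be closed. When vector fields act as matrices on the factors, a bounded number of factors suffices, and all the identities of the Cartan calculus hold in a finite-dimensional algebra. The Lie group acts exactly, and its flows converge to those of the continuum. The bundles of Lemma 3 make this compatible with the cohomology ring of any closed manifold.

The construction has costs. The algebra $A_h$ is much larger than the space of cochains. It contains elements of degree above $n$, which carry no cohomology and vanish under $W_h$. It also contains nilpotent functions. This last feature cannot be avoided, since a finite-dimensional commutative real algebra without nilpotents has no non-zero derivation. The matrices $R_hu$ are local, but their stencils widen under brackets, and the maps $R_h$ and $W_h$ on forms are not local. Integrals of products of forms that are not closed, such as the helicity, are conserved only up to the discretisation error. We have not tested the scheme numerically.

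\section{Appendix}

\subsection{Hyper-cubic Whitney elements}

When $M=\T$ and $D=n$, the auxiliary bundles can be replaced by the coordinate functions, and the multilinear Whitney elements $\mu_x$ of the vertices can be used, as in \cite{dBS}. Take $m=1$ and let
\[
\hat V_h=V_h\oplus\R x_1\oplus\dots\oplus\R x_n,\qquad \g_h=\{X\in\mathfrak{gl}(\hat V_h):X\hat V_h\subset V_h\},
\]
where the $x_j$ are formal symbols. Put $\theta_j=d\sy{x_j}$ and
\[
A_h=\Lambda(\theta_1,\dots,\theta_n)\otimes F(V_h)/F_{>nr}(V_h).
\]
The operators \eqref{contr} preserve the subalgebra $\Lambda(\theta)\otimes F(V_h)$ of $F(\hat V_h)$. They never lower the number of symbols from $V_h$, so they descend to $A_h$. This is an exact calculus, and its cohomology ring is $\Lambda(\theta)=H^*(\T;\R)$.

Let $R_hu$ be the nearest neighbour matrix $X_u$, extended by $X_ux_j=\rho_hu_j$. On forms define $R_h$ by \eqref{R}, with
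\[
R_\cH(dx_I)=\theta_I,\qquad \lambda_0(f\,dx_I)=\sy{\rho_hf}\,\theta_I .
\]
Define $W_h$ multiplicatively on the monomials that survive the truncation, by
\[
W_h\sy f=\sum_xf(x)\mu_x,\qquad W_hd\sy f=dW_h\sy f,\qquad W_h\theta_j=dx_j .
\]
Its values are bounded piecewise polynomial forms with bounded exterior derivative. For vector fields put $W_hX=\sum_jW_h\sy{Xx_j}\,\partial_j$.

\stat{Proposition 6.} {\it Items 1--3 of Theorem 1 hold for this calculus, with the values of $W_h$ measured in $L^\infty$ and with error $O(h)$.}

\pf Both maps commute with $d$ and exchange $dx_I$ with $\theta_I$, which gives item 1.

Let $X$ be a Lie polynomial in the $R_hu_j$, and let $\xi$ be the corresponding field. From $[X,X']x_j=X(X'x_j)-X'(Xx_j)$ and Lemma 2 we get $Xx_j\cv\xi_j$ by induction. Moreover
\[
e^{tX}x_j=x_j+\int_0^te^{t'X}Xx_j\,dt',
\]
and by Lemma 2 the integral converges, in the sense of $\cv$, to the displacement $\Phi_t^*x_j-x_j$. So \eqref{scalar} extends to $\hat V_h$, with the norm $\|f\|_s+\sum_j|a_j|$ on $f+\sum_ja_jx_j$ and the limit space $C^\infty(\T)\oplus\bigoplus_j\R x_j$.

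Each monomial of $R_h\omega$ has at most $n$ symbols, counting the $\theta_j$, and only products change this number. So an expression of length at most $r$ never meets the truncation. In the limit, multiplying out the symbols commutes with all the operations, and \eqref{limit} is immediate.

The arguments of Section V now apply, with $\Lambda(\theta)$ in place of $B$, and with two facts in place of \eqref{multi}. For $s>1+n/2$, the discrete Sobolev inequality gives $\|W_h\sy f\|_{W^{1,\infty}}\le C\|f\|_s$. For smooth $f$, multilinear interpolation satisfies $\|W_h\sy{\rho_hf}-f\|_{W^{1,\infty}}=O(h)$. \eop

\subsection{Relation to the de Rham complex}

\noindent{\it Proof of Lemma 3.} We drop the index $i$, write $M'$ for $M_i$, and put $2\nu=p+\kappa$. The form $\chi\wedge\vartheta$ has a rational class $x\in H^{2\nu}(M';\mathbb{Q})$.

For a finite complex, the Chern character is an isomorphism from $K^0\otimes\mathbb{Q}$ to the even rational cohomology \cite{AH}. So there is a complex vector bundle $\mathcal{E}$ on $M'$, of some rank $N'\ge\nu$, with $\mathrm{ch}\,\mathcal{E}=N'+ax$ for an integer $a>0$. By Newton's identities its $\nu$-th rational Chern class is $(-1)^{\nu-1}(\nu-1)!\,ax$.

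Following Chern's description of these classes \cite{Chern}, let $q:Q\to M'$ be the bundle of orthonormal $(N'-\nu+1)$-frames in $\mathcal{E}$. The bundle $q^*\mathcal{E}$ is the sum of a trivial bundle and a bundle of rank $\nu-1$. Its $\nu$-th Chern class therefore vanishes, and $q^*x=0$. This is item 1.

The fibre $U(N')/U(\nu-1)$ is $(2\nu-2)$-connected, so $q^*$ is injective on cohomology in degrees up to $2\nu-1$. By the K\"unneth formula, $j$ is then injective on $H^k(M;\R)$ for $k<p$. Hence we can choose linear maps from $H^{k+\kappa}(Q;\R)$ to the harmonic $k$-forms on $M$ that send $[j\alpha]$ to $\alpha$ for harmonic $\alpha$ when $k<p$, and that vanish when $k\ge p$. Composing with a harmonic projection on $Q$ gives continuous maps
\[
\Pi^0:\Omega^{k+\kappa}(Q)\to\Omega^k(M),\qquad d\,\Pi^0=0=\Pi^0d .
\]
The operator $U=1-\Pi^0j$ commutes with $d$. It satisfies $U\cH=0$ in degrees below $p$, and $U\cH=\cH$ in the other degrees.

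Next we need a continuous linear map $\sigma$ with $\sigma j=1$; it need not commute with $d$. Choose a connection on $Q\to M'$, and denote horizontal lifts by a tilde. For $v_1,\dots,v_k\in T_xM$, let $(\sigma\beta)(v_1,\dots,v_k)$ be the average of
\[
\beta(\tilde v_1,\dots,\tilde v_k)\quad(\kappa=0),\qquad\qquad \beta(\tilde v_1,\dots,\tilde v_k,\tilde\partial_\tau)\quad(\kappa=1)
\]
over the fibre of $Q\to M$ above $x$, with respect to its Riemannian density for some metric on $Q$. Then $\sigma j=1$. Put
\[
J=UG\sigma,\qquad \Pi=\Pi^0+dJ+Jd .
\]
The map $\Pi$ is continuous and commutes with $d$. Using $dj=jd$, $\sigma j=1$ and \eqref{hodge}, we find
\[
\Pi j=(1-U)+U(dG+Gd)=1-U\cH .
\]
This is item 2. \eop

\noindent{\it Proof of Lemma 4.} Let $P$ be the free cdga on generators $\eta_i$ of degree $p_i-1$ and their differentials $d\eta_i$, divided by the monomials with more than $n$ factors. It is finite-dimensional. The derivation $d\eta_i\mapsto\eta_i$, $\eta_i\mapsto0$ has anticommutator with $d$ equal to the number of factors, so $H^*(P)=\R$. Put
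\[
B=B_0\otimes P,\qquad c_i=\beta_i+d\eta_i,
\]
where $\beta_i\in B_0$ is a cocycle representing $[\chi_i]$. The inclusion $B_0\to B$ is a quasi-isomorphism, and we use it to identify $H^*(B)$ with $H^*(M;\R)$.

Setting the elements of positive degree in $B_0$ to zero sends $c_i$ to $d\eta_i$. A monomial in the $c_i$ of degree at most $n$ has at most $n$ factors. So in degrees up to $n$ the $c_i$ satisfy no relations other than graded commutativity. Since $\Omega^k(M)=0$ for $k>n$, the assignment $c_i\mapsto\chi_i$ defines an algebra map $\varphi:B'\to\Omega(M)$. It sends each element of $B'$ to a closed form in the corresponding class.

Extend $\varphi$ linearly to all cocycles of $B$, keeping this property. Coboundaries are then sent to exact forms. On a basis of a graded complement of the cocycles, let $\varphi(\beta)$ be a primitive of $\varphi(d\beta)$. The result is a chain map that induces the chosen ring isomorphism. \eop

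\end{document}
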